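\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\congest}{\textsc{Congest}}
\newcommand{\cov}{\mathsf{Cov}}
\newcommand{\cut}{\mathsf{Cut}}
\newcommand{\cutInfo}{\mathsf{CutInfo}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Simple Distributed Approximation of\\
Minimum Cost $k$-Edge-Connected Spanning Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dory and Ghaffari (SODA 2023) showed that a minimum cost $k$-edge-connected
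spanning subgraph can be approximated within a factor $O(\log k\log n)$ in
$\tO(k(D+k\sqrt n))$ rounds of the \congest{} model, on networks with $n$
vertices and diameter $D$. Their proof builds on the structural machinery of
distributed exact minimum cut, and it uses a long case analysis to count and
name the minimum cuts.

We give a short proof of the same theorem. Its main ingredient is a sorting
argument: among the edges that leave a subtree, the $O(k)$ whose endpoints come
first or last in preorder suffice to recognize every minimum cut formed by this
subtree and a second one. This yields a four-step procedure for summing values
over minimum cuts, and a second-moment sketch turns these sums into the counts
that the greedy algorithm needs.
\end{abstract}

\section{Introduction}

A network that must survive any $k-1$ link failures has to be
$k$-edge-connected. In the \emph{minimum cost $k$-edge-connected spanning
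subgraph} problem ($k$-ECSS), we are given a $k$-edge-connected graph $G=(V,E)$
with edge weights $w$, and we look for the cheapest spanning subgraph that
still has this property. We write $\OPT$ for its weight. For $k=1$ this is the
minimum spanning tree (MST) problem.

\paragraph{Centralized Algorithms.}
A $2$-approximation can be computed in polynomial time, by matroid intersection
\cite{KV94} or by iterative rounding \cite{Jai01}. Closer to this paper is the
algorithm of Goemans et al.\ \cite{GGP94}, which raises the connectivity one
unit at a time and loses a factor $O(\log k)$ in doing so.

\paragraph{Distributed Algorithms.}
In the \congest{} model, $G$ is also the communication network. In each round,
one \emph{word} of $O(\log n)$ bits may cross each edge in each direction. A
vertex starts with the weights of its own edges, and must find out which of
these edges are in the output. An MST takes $\tO(D+\sqrt n)$ rounds
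\cite{KP98}, and so does a $(5+\epsilon)$-approximation for $k=2$ \cite{DG19}.
For general $k$, Dory \cite{Dor18} gave a greedy algorithm that takes $\tO(kn)$
rounds. Dory and Ghaffari \cite{DG23} obtained the first sublinear bound for
$k\ge3$, and showed it to be nearly optimal for polylogarithmic $k$.

To our knowledge, theirs is the only proof of that bound. It imports the theory
of \emph{interesting paths} from \cite{MN20,DEMN21} and calls the exact minimum
cut algorithm of \cite{DEMN21}. It then goes through many cases, first to count
the cuts between each tree edge and each piece of the tree, and then to give
every cut a name known at both of its tree edges. This suggests the following
question.

\begin{question}
Does the bound of \cite{DG23} have a short proof from basic distributed tools?
\end{question}

\subsection{Our Results}

We give such a proof. As in \cite{DG23}, weights are integers between $0$ and
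$W=n^{O(1)}$. Parallel edges are allowed, provided that $m=|E|=n^{O(1)}$.

\begin{theorem}[First proved in \cite{DG23}]\label{thm:main}
For every $k$, a randomized \congest{} algorithm running for
$\tO(k(D+k\sqrt n))$ rounds finds, with high probability, a $k$-edge-connected
spanning subgraph of weight $O(\log k\log n)\cdot\OPT$.\footnote{With high
probability (w.h.p.) means with probability at least $1-n^{-c}$, for any desired
constant $c$. For $k=1$, read $\log k$ as $1$.}
\end{theorem}

\paragraph{Remark on the tools used.}
Besides pipelining on trees, the proof cites four standard results: the
distributed MST algorithm, the decomposition of a tree into $O(\sqrt n)$
fragments, Karger's sampling theorem, and the Nash-Williams--Tutte theorem. They
are stated in Section~\ref{sec:prelim}. We use no lemma of \cite{DG23}, no
minimum cut algorithm, no interesting paths, no lowest common ancestor labels,
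and no shared randomness.

\subsection{Our Techniques}

The outer framework is that of \cite{Dor18,DG23}. To raise the connectivity of
a subgraph $H$ from $\lambda$ to $\lambda+1$, we run a greedy set cover
algorithm on the cuts of size $\lambda$. The difficulty is to tell each edge
roughly how many of these cuts it crosses. Following Karger \cite{Kar00}, it is
enough to count cuts that contain at most two edges of a given spanning tree.
Our way of counting them has three parts.

\begin{enumerate}
\item \textbf{Cores.} Dory and Ghaffari represent the cuts through a tree edge
by the $O(\lambda)$ covering edges that end soonest along its interesting path,
which must first be found. We sort the covering edges by preorder instead and
keep both ends of the list. One order serves all tree edges, so there is no path
to find.

\item \textbf{Sums over cuts.} We use the observation of \cite{DEMN21,DG23} that
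two fragments either share an edge and can exchange their data, or interact only
through their tree edges of minimum cover value. The second alternative has
exceptions, which cause much of the case analysis in \cite{DG23}. We remove them
by splitting all fragments in advance at $O(\lambda\sqrt n)$ marked vertices.

\item \textbf{A sketch without names.} As in \cite{DG23}, each cut adds a random
value to its two tree edges, and these values cancel along a path that contains
both. We use values of product form, as in \cite{AMS99,IM08,BCL10}. They can be
added up using the sums above, so no cut needs a name.
\end{enumerate}

\subsection{Additional Related Work}

\noindent\textbf{Minimum Cut.} Tree packing \cite{Kar00,TK00} was used for
distributed exact minimum cut in \cite{DHNS19,DEMN21,GZ22}. Viewing subtrees as
intervals is common in this area (see \cite{MN20,GMW21}), and extreme edges in
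depth-first order are used to detect cuts of constant size (see \cite{GIK21}).

\medskip\noindent\textbf{Parallel Set Cover.} Sampling sets with growing
probabilities goes back to Berger, Rompel and Shor \cite{BRS94}.
Claim~\ref{clm:sampling} is a constant-factor version of the sampling lemma of
Dhulipala, Dinitz, {\L}\k{a}cki and Mitrovi\'c \cite{DDLM24}. The proofs in
Sections~\ref{sec:packing} and~\ref{sec:greedy} follow known lines and are
included for completeness. The new material is in
Sections~\ref{sec:cores}--\ref{sec:count}.

\section{High-Level Description of the Algorithm}\label{sec:overview}

Let $H$ be a $\lambda$-edge-connected spanning subgraph of $G$, where
$\lambda\ge1$. Let $T$ be a spanning tree of $G$ with root $r$, and let $T_v$ be
the set of descendants of $v$, including $v$. Two vertices are \emph{partners},
written $u\sim v$, if exactly $\lambda$ edges of $H$ cross the cut
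$T_u\sd T_v$. For an edge $e$ of $G$, let $N_T(e)$ be the number of unordered
pairs of partners whose cut is crossed by $e$. The main work is to prove the
following.

\begin{theorem}[Cost-Effectiveness Approximation]\label{thm:count}
Given $H$, $\lambda$ and $T$, in $\tO(D+\lambda\sqrt n)$ rounds the endpoints of
every edge $e$ of $G$ learn a number that w.h.p.\ lies between $N_T(e)$ and
$3N_T(e)$.
\end{theorem}

\paragraph{Recognizing partners.}
Suppose first that $T$ is a path, and that $u$ lies below $v$. Sort the edges of
$H$ that leave $T_v$ by their lower endpoints. Those that do not leave $T_u$ form
a prefix of this list. All of them cross $T_u\sd T_v$, so if $u\sim v$ then the
prefix has at most $\lambda$ edges. Hence $v$ only needs the beginning of its
list. In a general tree, sorted by preorder, the same holds with a prefix and a
suffix.

\paragraph{From partners to counts.}
Let $A$ be the adjacency matrix of the partner relation. It may have
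$\Theta(n^2)$ nonzero entries, but we can multiply it by a vector in
$O(D+\lambda\sqrt n)$ rounds. For random sign vectors $a$ and $b$, we give $v$
the value $a_v(Ab)_v-b_v(Aa)_v$. The sum of these values along the tree path of
$e$ has second moment exactly $2N_T(e)$.

\section{Discussion}

Our bounds are those of \cite{DG23}, and the questions raised there about a
constant approximation factor and about deterministic algorithms are not
addressed here. We do not revisit their lower bounds. It would be interesting to
know whether an equally short argument can remove the factor $\lambda$ from
Theorem~\ref{thm:count}.

\section*{Roadmap}
Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:greedy} analyzes
one augmentation, assuming Theorem~\ref{thm:count}. Section~\ref{sec:cores}
introduces cores, and Section~\ref{sec:learn} computes them and multiplies by
$A$. Section~\ref{sec:count} proves Theorems~\ref{thm:count}
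and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Tools}

On a tree of height $h$, pipelining \cite{Pel00} lets all vertices learn $s$
words, or $s$ sums of locally held numbers, in $O(h+s)$ rounds. It also lets them
learn the $j$ smallest words of each of $s$ distributed lists in $O(h+sj)$
rounds: a vertex of height $g$ forwards the $i$-th smallest word of its subtree
for list $\ell$ in round $g+(\ell-1)j+i$. We say \emph{globally} when we do this
on a BFS tree of $G$, where $h\le D$. In particular, we may assume that $n$, $m$
and $W\ge1$ are known. An MST of $G$ takes $\tO(D+\sqrt n)$ rounds \cite{KP98}.

\subsection{Cover Values and 2-respecting Cuts}

An edge $e$ of $G$ \emph{covers} a vertex $v$ if exactly one endpoint of $e$ is
in $T_v$. Let $P_e$ be the set of vertices that $e$ covers. Then
\begin{equation}\label{eq:cross}
e\text{ crosses }T_u\sd T_v\quad\Longleftrightarrow\quad
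\text{exactly one of }u,v\text{ is in }P_e .
\end{equation}
Let $S_v$ be the set of edges \emph{of $H$} that cover $v$, and let
$\cov(v)=|S_v|$. By \eqref{eq:cross}, the size in $H$ of the cut $T_u\sd T_v$ is
\begin{equation}\label{eq:cut}
\cut(u,v)=|S_u\sd S_v|=\cov(u)-\cov(v)+2\,|S_v\setminus S_u| .
\end{equation}
If $u\ne v$, then $T_u\sd T_v$ is neither empty nor $V$, so
$\cut(u,v)\ge\lambda$.

A cut \emph{2-respects} $T$ if at most two edges of $T$ cross it. A cut is
determined by the tree edges that cross it, so every 2-respecting cut has the
form $T_u\sd T_v$. We take $u$ and $v$ to be the lower endpoints of these edges,
and $u=r$ if there is only one.

\subsection{Tree Packing}\label{sec:packing}

We use two classical facts. First, if every edge of a $\lambda$-edge-connected
graph is kept independently with probability $p=\min\{1,C\log n/\lambda\}$, for a
large constant $C$, then w.h.p.\ every cut keeps a fraction of its edges between
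$0.9p$ and $1.1p$ \cite{Kar99}. Second, a $2j$-edge-connected multigraph has $j$
edge-disjoint spanning trees \cite{NW61,Tut61}.

\begin{lemma}[After \cite{Kar00,TK00}]\label{lem:packing}
Given $H$ and $\lambda$, in $\tO(D+\sqrt n)$ rounds we can compute
$q=O(\log^2n)$ spanning trees of $G$ such that w.h.p.\ every cut of size
$\lambda$ in $H$ 2-respects one of them.
\end{lemma}

\begin{proof}
Let $\epsilon=0.1$, and sample $H'\subseteq H$ as above. W.h.p.\ every cut of
$H'$ has at least $\kappa=(1-\epsilon)p\lambda=O(\log n)$ edges, and every cut of
size $\lambda$ in $H$ has at most $\kappa(1+\epsilon)/(1-\epsilon)$ edges in
$H'$. Build $q=\lceil\kappa\epsilon^{-2}\ln m\rceil$ trees in turn. Each is an
MST of $G$, where an edge of $H'$ weighs its \emph{load}, the number of earlier
trees that use it, and every other edge weighs $q$.

Each tree is also an MST of $H'$ for the lengths $(1+\epsilon)^{\mathrm{load}}$.
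Let $\Phi$ be the total length of $H'$. Doubling the edges of $H'$ gives a graph
with at least $\kappa$ edge-disjoint spanning trees, so the MST has length at
most $2\Phi/\kappa$. Thus each tree multiplies $\Phi$ by at most
$1+2\epsilon/\kappa$. At the end $\Phi\le m\exp(2\epsilon q/\kappa)$, so every
load is at most
\[
\frac{\ln m+2\epsilon q/\kappa}{\ln(1+\epsilon)}\le(2+\epsilon)(1+\epsilon)\frac q\kappa .
\]
The total load on a cut of size $\lambda$ in $H$ is therefore at most
$q(2+\epsilon)(1+\epsilon)^2/(1-\epsilon)<3q$. Hence some tree crosses it at most
twice.
\end{proof}

\subsection{Fragment Decomposition}

\begin{theorem}[\cite{DEMN21}, building on \cite{KP98,GP16,Dor18}]\label{thm:frag}
In $\tO(D+\sqrt n)$ rounds, a spanning tree $T$ of $G$ can be rooted and split
into $O(\sqrt n)$ edge-disjoint subtrees, called fragments, of size $O(\sqrt n)$
each. In a fragment $F$, only its top vertex $r_F$ and one other vertex $d_F$ can
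be incident to tree edges outside $F$.
\end{theorem}

All fragments can pipeline at the same time, with $h=O(\sqrt n)$. Let $V_F$ be
the vertex set of $F$ without $r_F$. We add a trivial fragment with $V_F=\{r\}$
and $d_F=r$, so that the sets $V_F$ partition $V$. The \emph{highway} of $F$ is
$h_F=\{v\in V_F: d_F\in T_v\}$. A downward path can leave $V_F$ only at $d_F$, so
for $v\in V_F$,
\begin{equation}\label{eq:frag}
T_v\setminus V_F=
\begin{cases}
T_{d_F}\setminus V_F&\text{if }v\in h_F,\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Preorder Labels}

The \emph{label} of $v$ consists of its preorder number $\pre(v)$, the size
$|T_v|$, and the name of the fragment $F$ with $v\in V_F$. The set $T_v$ is the
interval of length $|T_v|$ that starts at $\pre(v)$. So the label of $v$ tells
whether an edge covers $v$, given the preorder numbers of its endpoints. We
always send an edge together with these two numbers.

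\begin{claim}\label{clm:labels}
In $O(D+\sqrt n)$ further rounds, each vertex learns the labels of its neighbors,
of the vertices in its own set $V_F$, and of $d_{F'}$ for all fragments $F'$.
\end{claim}

\begin{proof}
Broadcast each fragment's edges inside it, and all triples $(r_F,d_F,|V_F|)$
globally. Every $r_F$ equals some $d_{F'}$, so the triples show how the fragments
hang from each other. By \eqref{eq:frag}, each $v$ can now compute $|T_v|$. Each
$v$ then collects the sizes of its children, orders the children, and tells each
child $u$ the difference $\pre(u)-\pre(v)$. Broadcasting these differences inside
$F$ gives $\pre(v)-\pre(r_F)$ for all $v\in V_F$. Broadcasting this number
globally for each $v=d_F$ determines every $\pre(r_F)$. Finally, send the labels
where they are needed.
\end{proof}

\begin{claim}[Path Sums]\label{clm:path}
If each vertex $v$ holds a word $g_v$, then in $O(D+\sqrt n)$ rounds the
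endpoints of every edge $e$ of $G$ learn $\sum_{v\in P_e}g_v$.
\end{claim}

\begin{proof}
Every vertex learns the labels and values in its own set $V_F$ and sends them to
its neighbors. This handles the fragments $F$ for which $V_F$ contains an
endpoint of $e$. For any other $F$, by \eqref{eq:frag}, the set $P_e\cap V_F$ is
$h_F$ if $e$ covers $d_F$ and is empty otherwise. So it suffices to broadcast the
sums $\sum_{v\in h_F}g_v$ globally.
\end{proof}

\section{Distributed Greedy Algorithm for Connectivity Augmentation}\label{sec:greedy}

In this section $1\le\lambda<k$, and $H$ is a $\lambda$-edge-connected spanning
subgraph that contains all edges of weight zero. We add edges to $H$ until it is
$(\lambda+1)$-edge-connected.

\subsection{The Algorithm}

Fix the trees $T^1,\dots,T^q$ that Lemma~\ref{lem:packing} gives for the initial
$H$. A \emph{demand} is an index $i$ together with a pair of partners in $T^i$,
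with respect to the current $H$. A demand disappears as soon as we add an edge
that crosses its cut, and new demands never appear. The number of demands that
$e$ crosses is $N(e)=\sum_iN_{T^i}(e)$, and it never increases. Applying
Theorem~\ref{thm:count} to each tree gives estimates with
$N(e)\le\tilde N(e)\le3N(e)$.

\begin{algorithm}[ht]
\caption{Raising the connectivity of $H$ from $\lambda$ to $\lambda+1$.}\label{alg}
\begin{algorithmic}[1]
\State Compute $T^1,\dots,T^q$.
\For{$\tau=qn^2,\ qn^2/2,\ qn^2/4,\dots$, ending with the first $\tau\le1/W$}
\Comment{an \emph{epoch}}
  \State $K\gets E\setminus H$.
  \For{$p=2^{-\lceil\log_2m\rceil},\dots,1/4,\ 1/2,\ 1$} \Comment{a \emph{step}}
    \State Compute fresh estimates $\tilde N(e)$ for the current $H$.
    \State Discard from $K$ every edge with $\tilde N(e)<\tau w(e)$.
    \State Move each edge of $K$ into $H$ independently with probability $p$.
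  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

There are $O(\log n)$ epochs of $O(\log n)$ steps each, so Algorithm~\ref{alg}
takes $\tO(D+\lambda\sqrt n)$ rounds.

\subsection{Analysis}

A \emph{fault} occurs when the trees or the estimates violate their guarantee.
For the analysis, we regard $K$ as empty from the first fault on.

\begin{claim}\label{clm:sampling}
Fix a demand that is present at the start of an epoch. The expected number of
edges across its cut that are added in this epoch while it is still present is at
most $3$.
\end{claim}

\begin{proof}
Condition on the history just before the coins of step $j$ are tossed. Let
$\mu_j$ be $p$ times the number of edges of $K$ that cross the demand, and let
$s_j$ be the probability that none of them is added. If the demand is already
gone, set $\mu_j=0$ and $s_j=1$. We must bound $\sum_j\E[\mu_j]$.

We have $s_j\le\exp(-\mu_j)$, and hence
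$\mu_js_j\le(\exp(\mu_j)-1)s_j\le1-s_j$. Since $p$ doubles and $K$ only shrinks,
$\mu_{j+1}\le2\mu_j$. Moreover, $\mu_{j+1}=0$ unless the demand survives step
$j$. Therefore
\[
\E[\mu_{j+1}]\le2\,\E[\mu_js_j]\le2\,\E[1-s_j]
=2\Pr[\text{the demand disappears in step }j].
\]
The last probabilities sum to at most $1$, and $\mu_1\le1$.
\end{proof}

\begin{lemma}\label{lem:augment}
If no fault occurs, Algorithm~\ref{alg} makes $H$ $(\lambda+1)$-edge-connected.
The expected weight that it adds before the first fault is
$O(\log n)\cdot\OPT/(k-\lambda)$.
\end{lemma}

\begin{proof}
The last step of an epoch has $p=1$. So after a fault-free epoch, every edge
$e\notin H$ has been discarded, and satisfies $N(e)<\tau w(e)$. After the last
epoch this gives $N(e)=0$ for all $e\notin H$. A remaining cut of size $\lambda$
would 2-respect one of the trees and so give a demand. As $k>\lambda$, some edge
outside $H$ would cross it, a contradiction.

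Now condition on the history up to the start of an epoch, with no fault so far.
Every $e\notin H$ satisfies $N(e)\le2\tau w(e)$. For the first epoch this holds
because $N(e)\le qn^2$ and $w(e)\ge1$, and for later epochs we have just shown
it. Let $R$ be the number of demands, and let $H^*$ be an optimal solution. Each
demand is crossed by at least $k-\lambda$ edges of $H^*\setminus H$, so
\[
(k-\lambda)R\le\sum_{e\in H^*\setminus H}N(e)\le2\tau\cdot\OPT .
\]
An edge added in this epoch has $w(e)\le3N(e)/\tau$ at the start of its step.
Charge $3/\tau$ to each of the $N(e)$ demands that it crosses at that time. By
Claim~\ref{clm:sampling}, the expected total charge is at most
$9R/\tau\le18\,\OPT/(k-\lambda)$. Summing over the epochs completes the proof.
\end{proof}

\section{Succinct Representation of Min Cuts}\label{sec:cores}

We turn to Theorem~\ref{thm:count}, and fix $H$, $\lambda$ and $T$. By
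\eqref{eq:cut}, testing whether $u\sim v$ requires $|S_v\setminus S_u|$, but only
when this number is at most $\lambda$.

\begin{definition}
A \emph{core} of a set $S$ of edges of $H$ is a subset $Z\subseteq S$ such that,
for every vertex $u$, either $S\setminus S_u\subseteq Z$ or
$|Z\setminus S_u|>\lambda$.
\end{definition}

It is immediate that if $Z$ and $Z'$ are cores of $S$ and $S'$, then $Z\cup Z'$
is a core of $S\cup S'$.

Place the vertices on a circle in preorder. For $v\ne r$, the sets $T_v$ and
$V\setminus T_v$ are two arcs, and every edge of $S_v$ has one endpoint in each.

\begin{lemma}[Small Cores]\label{lem:core}
Let $S\subseteq S_v$. For each of the two arcs, sort $S$ by the position of the
endpoints along that arc, breaking ties by edge identifiers. Let $Z$ consist of
the first $\lambda+1$ and the last $\lambda+1$ edges of both lists (all of $S$,
if it is shorter). Then $Z$ is a core of $S$.
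\end{lemma}

\begin{proof}
If $v=r$, then $S$ is empty. Otherwise, fix $u$. The sets $T_u$ and $T_v$ are
nested or disjoint. Hence some $J\in\{T_u,V\setminus T_u\}$ is a possibly empty
subarc of some $I\in\{T_v,V\setminus T_v\}$. An edge of $S$ has exactly one
endpoint in $I$, and it covers $u$ if and only if this endpoint lies in $J$. So
$S\setminus S_u$ is the union of a prefix and a suffix of the list for $I$. If
both have at most $\lambda$ edges, they lie in $Z$. If not, $Z$ contains
$\lambda+1$ edges of one of them.
\end{proof}

\begin{corollary}[Partner Test]\label{cor:test}
Let $Z_v$ be a core of $S_v$, and let $c=|Z_v\setminus S_u|$. If $c>\lambda$,
then $u\not\sim v$. Otherwise, $\cut(u,v)=\cov(u)-\cov(v)+2c$.
\end{corollary}

\begin{proof}
We always have $\cut(u,v)\ge c$. If $c\le\lambda$, then
$Z_v\setminus S_u=S_v\setminus S_u$, and \eqref{eq:cut} applies.
\end{proof}

Thus whoever knows $\cutInfo(v)=(\cov(v),Z_v)$ can test whether $u\sim v$ from
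just the label and the cover value of $u$.

\section{Learning the Cut Information}\label{sec:learn}

\subsection{Computing the Cores}

\begin{lemma}\label{lem:learn}
In $\tO(D+\lambda\sqrt n)$ rounds we can compute cores $Z_v$ of $S_v$, for all
$v$, and a set $M$ of $O(\lambda\sqrt n)$ \emph{marked} vertices, such that:
\begin{enumerate}
\item All vertices know $M$, and $M$ contains every $d_F$.
\item For $v\in V_F$, all vertices of $V_F$ know $\cutInfo(v)$.
\item For $v\in V_F$, every edge of $Z_v$ has an endpoint in $V_F$ or has both
endpoints in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute the fragments and the labels. For $v\in V_F$, let $L_v$ be the set of
edges of $S_v$ with an endpoint in $V_F$. Let $\Gamma_F$ be the set of edges of
$S_{d_F}$ with no endpoint in $V_F$. By \eqref{eq:frag}, $S_v$ is the disjoint
union of $L_v$ and $\Gamma_F$ if $v\in h_F$, and $S_v=L_v$ otherwise.

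For each of these sets we compute its size and the core given by
Lemma~\ref{lem:core}. This is one sum and four selections of $\lambda+1$ words.
The $O(\sqrt n)$ sets $\Gamma_F$ are handled globally, with each edge reported by
one of its endpoints. The $O(\sqrt n)$ sets $L_v$ with $v\in V_F$ are handled
inside $F$, with each edge reported by one endpoint in $V_F$. By
Claim~\ref{clm:labels}, the reporting vertex can decide membership and compute
the sort keys. Pipelining takes $O(D+\lambda\sqrt n)$ rounds.

Let $Z_v$ be the core of $L_v$, together with the core of $\Gamma_F$ if
$v\in h_F$. Mark every $d_F$ and both endpoints of every edge in the core of any
$\Gamma_F$.
\end{proof}

\subsection{Summing over Partners}

Fragments $F$ and $F'$ are \emph{adjacent} if they are equal or an edge of $G$
joins $V_F$ to $V_{F'}$. Split each $V_F$ into \emph{groups}, putting two
vertices in the same group if they have the same marked descendants in $V_F$. The
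\emph{leaders} of a group are its members of minimum cover value.

The sets $T_u\cap V_F\cap M$, for $u\in V_F$, form a laminar family on the
nonempty set $V_F\cap M$. So $V_F$ has at most $2|V_F\cap M|$ groups, and there
are $O(\lambda\sqrt n)$ groups in total.

\begin{claim}\label{clm:group}
Let $v\in V_F$, and let $Q$ be a group in a fragment $F'$ that is not adjacent to
$F$. Then either $v$ has no partner in $Q$, or its partners in $Q$ are exactly
the leaders of $Q$.
\end{claim}

\begin{proof}
Let $u,u'\in Q$. Since $d_{F'}$ is marked, both or neither of them lie on the
highway. By \eqref{eq:frag} and the definition of groups,
$T_u\sd T_{u'}\subseteq V_{F'}\setminus M$. No edge of $Z_v$ has an endpoint in
this set, by Lemma~\ref{lem:learn}(3) and because $F$ and $F'$ are not adjacent.
So $c=|Z_v\setminus S_u|$ is the same for all $u\in Q$.

Apply Corollary~\ref{cor:test}. If $c>\lambda$, then $v$ has no partner in $Q$.
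Otherwise $\cut(u,v)-\cov(u)$ is constant on $Q$, so the leaders are exactly the
members that minimize $\cut(u,v)$. As $\cut(u,v)\ge\lambda$ throughout $Q$, the
value $\lambda$ is attained by exactly the leaders or not at all.
\end{proof}

\begin{lemma}[Partner Sums]\label{lem:sums}
Suppose that each vertex $u$ holds a sign $z_u\in\{-1,1\}$. After the
computation of Lemma~\ref{lem:learn}, in $O(D+\lambda\sqrt n)$ rounds each vertex
$v$ learns $\sum_{u\sim v}z_u$.
\end{lemma}

\begin{proof}
The \emph{table} of $F$ lists the label, the cover value and the sign of every
vertex of $V_F$. We proceed as follows.
\begin{enumerate}
\item Every vertex of $V_F$ learns the table of $F$ and sends it to all its
neighbors in $G$.
\item For each group in $V_F$, the vertex $d_F$ broadcasts globally the label and
cover value of one leader, and the sum of the signs of all the leaders.
\item For every $F'$, the fragment $F$ selects the first vertex of $V_F$ that
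holds the table of $F'$. Such a vertex exists exactly when $F'$ is adjacent to
$F$. We call it the \emph{reader} of $F'$.
\item For every $v\in V_F$, we compute one sum inside $F$. The reader of each
adjacent $F'$ contributes the signs of the partners of $v$ in $V_{F'}$. For each
group in a non-adjacent fragment, $v$ itself contributes the broadcast sum if the
broadcast leader is its partner.
\end{enumerate}
All the tests in Step~4 are local, by Corollary~\ref{cor:test} and
Lemma~\ref{lem:learn}(2). By Claim~\ref{clm:group}, each partner of $v$ is
counted exactly once, and no other vertex is counted. Step~2 takes
$O(D+\lambda\sqrt n)$ rounds, and the other steps take $O(\sqrt n)$ rounds.
\end{proof}

\section{Computing the Cost-Effectiveness}\label{sec:count}

\subsection{Computing Sketches}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Run Lemma~\ref{lem:learn}. Each vertex $v$ privately chooses independent uniform
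signs $a_v$ and $b_v$. With two applications of Lemma~\ref{lem:sums}, it learns
\[
g_v=a_v\sum_{u\sim v}b_u-b_v\sum_{u\sim v}a_u=\sum_{u\sim v}(a_vb_u-a_ub_v).
\]
By Claim~\ref{clm:path}, each edge $e$ learns $Y=\sum_{v\in P_e}g_v$. Two
partners that are both in $P_e$ contribute opposite terms, so
\[
Y=\sum_{v\in P_e,\ u\notin P_e,\ u\sim v}(a_vb_u-a_ub_v).
\]
By \eqref{eq:cross}, this is a signed sum of $2N_T(e)$ distinct monomials
$a_xb_y$. Distinct monomials are orthonormal, so $\E[Y^2]=2N_T(e)$.

For the fourth moment, recall that a linear form $\ell$ in independent uniform
signs satisfies $\E[\ell^4]\le3\E[\ell^2]^2$, as one sees by expanding it. Write
$Y=\sum_xa_x\ell_x$, where each $\ell_x$ is a linear form in $b$. We apply this
bound to $a$, then the Cauchy--Schwarz inequality, and then the bound to $b$:
\[
\E[Y^4]\le3\sum_{x,y}\E[\ell_x^2\ell_y^2]
\le3\Big(\sum_x\E[\ell_x^4]^{1/2}\Big)^2
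\le9\Big(\sum_x\E[\ell_x^2]\Big)^2=9\,\E[Y^2]^2 .
\]
By Chebyshev's inequality, the mean of $128$ independent copies of $Y^2$ lies in
$[N_T(e),3N_T(e)]$ with probability at least $3/4$. By a Chernoff bound, the
median of $O(\log n)$ such means lies in this interval w.h.p., for all edges at
once. Each copy takes $O(D+\lambda\sqrt n)$ rounds.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ consist of an MST and all edges of weight zero, so that $w(H)\le\OPT$.
Run Algorithm~\ref{alg} for $\lambda=1,\dots,k-1$. This takes
$\tO(k(D+k\sqrt n))$ rounds. By Lemma~\ref{lem:augment}, a fault-free run ends
with a $k$-edge-connected subgraph, and the expected weight bought before the
first fault is at most
\[
B=\OPT+O(\log n)\sum_{\lambda=1}^{k-1}\frac{\OPT}{k-\lambda}
=O(\log k\log n)\cdot\OPT .
\]
By Markov's inequality, this weight is at most $2B$ with probability at least
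$1/2$. Perform $O(\log n)$ independent runs, compute their weights globally, and
output the cheapest result. The runs make polynomially many calls to
Lemma~\ref{lem:packing} and Theorem~\ref{thm:count}, so w.h.p.\ none of them has
a fault. Also w.h.p., some run buys weight at most $2B$ before its first fault.
When both events hold, the output is $k$-edge-connected and has weight at most
$2B$.
\end{proof}

\begin{thebibliography}{DDLM24}
\small

\bibitem[AMS99]{AMS99} N. Alon, Y. Matias, and M. Szegedy. The space complexity
of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1),
1999.

\bibitem[BCL+10]{BCL10} V. Braverman, K.-M. Chung, Z. Liu, M. Mitzenmacher, and
R. Ostrovsky. AMS without 4-wise independence on product domains. \emph{STACS},
2010.

\bibitem[BRS94]{BRS94} B. Berger, J. Rompel, and P. W. Shor. Efficient NC
algorithms for set cover with applications to learning and geometry.
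\emph{J. Comput. Syst. Sci.}, 49(3), 1994.

\bibitem[DDLM24]{DDLM24} L. Dhulipala, M. Dinitz, J. {\L}\k{a}cki, and
S. Mitrovi\'c. Parallel set cover and hypergraph matching via uniform random
sampling. arXiv:2408.13362, 2024.

\bibitem[DEMN21]{DEMN21} M. Dory, Y. Efron, S. Mukhopadhyay, and D. Nanongkai.
Distributed weighted min-cut in nearly-optimal time. \emph{STOC}, 2021.
arXiv:2004.09129.

\bibitem[DG19]{DG19} M. Dory and M. Ghaffari. Improved distributed approximations
for minimum-weight two-edge-connected spanning subgraph. \emph{PODC}, 2019.

\bibitem[DG23]{DG23} M. Dory and M. Ghaffari. A nearly time-optimal distributed
approximation of minimum cost $k$-edge-connected spanning subgraph. \emph{SODA},
2023. arXiv:2211.04994.

\bibitem[DHNS19]{DHNS19} M. Daga, M. Henzinger, D. Nanongkai, and T. Saranurak.
Distributed edge connectivity in sublinear time. \emph{STOC}, 2019.

\bibitem[Dor18]{Dor18} M. Dory. Distributed approximation of minimum
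$k$-edge-connected spanning subgraphs. \emph{PODC}, 2018.

\bibitem[GGP+94]{GGP94} M. X. Goemans, A. V. Goldberg, S. Plotkin, D. B. Shmoys,
\'E. Tardos, and D. P. Williamson. Improved approximation algorithms for network
design problems. \emph{SODA}, 1994.

\bibitem[GIK21]{GIK21} L. Georgiadis, G. F. Italiano, and E. Kosinas. Computing
the 4-edge-connected components of a graph in linear time. \emph{ESA}, 2021.

\bibitem[GMW21]{GMW21} P. Gawrychowski, S. Mozes, and O. Weimann. A note on a
recent algorithm for minimum cut. \emph{SOSA}, 2021.

\bibitem[GP16]{GP16} M. Ghaffari and M. Parter. Near-optimal distributed
algorithms for fault-tolerant tree structures. \emph{SPAA}, 2016.

\bibitem[GZ22]{GZ22} M. Ghaffari and G. Zuzic. Universally-optimal distributed
exact min-cut. \emph{PODC}, 2022.

\bibitem[IM08]{IM08} P. Indyk and A. McGregor. Declaring independence via the
sketching of sketches. \emph{SODA}, 2008.

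\bibitem[Jai01]{Jai01} K. Jain. A factor 2 approximation algorithm for the
generalized Steiner network problem. \emph{Combinatorica}, 21(1), 2001.

\bibitem[Kar99]{Kar99} D. R. Karger. Random sampling in cut, flow, and network
design problems. \emph{Math. Oper. Res.}, 24(2), 1999.

\bibitem[Kar00]{Kar00} D. R. Karger. Minimum cuts in near-linear time.
\emph{J. ACM}, 47(1), 2000.

\bibitem[KP98]{KP98} S. Kutten and D. Peleg. Fast distributed construction of
small $k$-dominating sets and applications. \emph{J. Algorithms}, 28(1), 1998.

\bibitem[KV94]{KV94} S. Khuller and U. Vishkin. Biconnectivity approximations and
graph carvings. \emph{J. ACM}, 41(2), 1994.

\bibitem[MN20]{MN20} S. Mukhopadhyay and D. Nanongkai. Weighted min-cut:
sequential, cut-query, and streaming algorithms. \emph{STOC}, 2020.

\bibitem[NW61]{NW61} C. St.\,J. A. Nash-Williams. Edge-disjoint spanning trees of
finite graphs. \emph{J. London Math. Soc.}, 36, 1961.

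\bibitem[Pel00]{Pel00} D. Peleg. \emph{Distributed Computing: A
Locality-Sensitive Approach}. SIAM, 2000.

\bibitem[TK00]{TK00} M. Thorup and D. R. Karger. Dynamic graph algorithms with
applications. \emph{SWAT}, 2000.

\bibitem[Tut61]{Tut61} W. T. Tutte. On the problem of decomposing a graph into
$n$ connected factors. \emph{J. London Math. Soc.}, 36, 1961.

\end{thebibliography}
\end{document}
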